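\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[breaklinks]{hyperref}

\newcommand{\w}{\bm{w}}
\newcommand{\om}{\omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the width of a product of ordinals:\\ a proof by residuals alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vialard determined the ordinal width of a cartesian product of finitely many
ordinals, extending a theorem of Abraham on two factors. We give a short proof
of her result that uses only the recursive definition of width and elementary
ordinal arithmetic. The case of two factors is not assumed.
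\end{abstract}

\section{Introduction}

The width of a finite poset is the largest size of an antichain. In a well
partial order (wpo) all antichains are finite, but their sizes may be unbounded,
and the width becomes an ordinal: the rank of the tree of antichains. It was
studied by K\v{r}\'i\v{z} and Thomas \cite{KT}, alongside the height and the
maximal order type of de Jongh and Parikh \cite{dJP}. D\v{z}amonja, Schmitz and
Schnoebelen \cite{DSS} survey the three invariants.

Cartesian products are among the hardest constructions for the width. Abraham
\cite{A} computed it for a product of two ordinals by the \emph{method of
residuals}, that is, by recursion on the first element of an antichain. Vialard
\cite{V22} computed it for any finite number of ordinals. Her proof starts from
Abraham's theorem and from results of \cite{dJP,DSS}, and obtains further lower
bounds by combining strategies in a game.

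This article shows that the method of residuals suffices for any number of
factors. The main point is that the width $W(a)$ of
$\om^{a_1}\times\dots\times\om^{a_n}$ satisfies the exact recursion
\[
  W(a)=\sup_{b<a}\,\bigl(W(b)\cdot\om\bigr)
\]
whenever this product is not a chain. Here tuples of exponents are compared
componentwise. In the exponent, this is the recursion that defines the natural
sum, so one can solve it without distinguishing finite, infinite, successor and
limit exponents.

\subsection{Outline of the article}

Section~\ref{sec-prelim} fixes notation and compares our proof with earlier
work. Section~\ref{sec-lower} proves the one lemma behind all our lower bounds.
Section~\ref{sec-indec} establishes and solves the recursion, which gives
Theorems 4.2 and 4.3 of \cite{V22}. Section~\ref{sec-general} treats finite and
infinite factors together, which gives Theorems 5.1, 5.3 and 6.1 of \cite{V22}.
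Statement numbers and comparisons refer to the arXiv version of that paper.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Ordinal arithmetic}

We write $\oplus$ and $\otimes$ for the natural sum and product. For $\alpha>0$,
the ordinal $\alpha-1$ is defined by $1+(\alpha-1)=\alpha$. Tuples of $n$
ordinals are ordered componentwise, and $b<a$ means that $b\le a$ and $b\ne a$.
This order is well-founded. We put $|a|=a_1\oplus\dots\oplus a_n$.

The maps $\delta\mapsto\xi+\delta$ and $\delta\mapsto\om^\delta$ are strictly
increasing and preserve non-empty suprema. We also use the following standard
facts.
\begin{itemize}
\item[(O1)] The ordinals below $\om^e$ are closed under $+$ and $\oplus$. If
  $\xi<\om^e\le\delta$, then $\xi+\delta=\delta$. If $\gamma>0$, then
  $\gamma\cdot\om$ is a power of $\om$ greater than $\gamma$.
\item[(O2)] The ordinary sum of a finite non-increasing sequence of powers of
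  $\om$ equals its natural sum.
\item[(O3)] $|c|=\sup\{|d|+1 : d<c\}$ for every tuple $c$.
\end{itemize}
For pairs, (O3) is the usual recursive definition of $\oplus$; see e.g.\
\cite[Section~1]{L}. It extends to $n$-tuples by induction on $n$, writing
$|c|=(c_1\oplus\dots\oplus c_{n-1})\oplus c_n$.

\subsection{Width and residuals}

A wpo is a well-founded poset without infinite antichains. A finite product of
ordinals is a wpo, and so is each of its subsets with the induced order. We
write $x\perp y$ when $x$ and $y$ are incomparable. The \emph{residual} of $P$
at $x$ is $P_{\perp x}=\{y\in P: y\perp x\}$.

The \emph{width} $\w(P)$ is the rank of the empty sequence in the tree of finite
sequences of pairwise incomparable elements of $P$. Equivalently,
\begin{equation}
\label{eq-res}
  \w(P)=\sup_{x\in P}\,\bigl(\w(P_{\perp x})+1\bigr).
\end{equation}
The empty poset has width $0$, and a non-empty chain has width $1$. If $Q$
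contains an isomorphic copy of $P$, then $\w(P)\le\w(Q)$. The next lemma is well
known (see \cite[Section~4]{DSS}).

\begin{lemma}
\label{lem-union}
Let $A$ and $B$ be subsets of a wpo.
\begin{itemize}
\item[(a)] $\w(A\cup B)\le\w(A)\oplus\w(B)$.
\item[(b)] If every element of $A$ is below every element of $B$, then
  $\w(A\cup B)=\max(\w(A),\w(B))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use induction on $\w(A)\oplus\w(B)$. For $x\in A$, the residual
$(A\cup B)_{\perp x}$ is contained in $A_{\perp x}\cup B$, so its width is at
most $\w(A_{\perp x})\oplus\w(B)<\w(A)\oplus\w(B)$. The case $x\in B$ is
symmetric. Now apply \eqref{eq-res}.

(b) The residual of $A\cup B$ at $x$ is $A_{\perp x}$ for $x\in A$, and
$B_{\perp x}$ for $x\in B$. Apply \eqref{eq-res} again.
\end{proof}

\subsection{Earlier proofs}

Nothing in this subsection is used in our proofs.

In \cite{V22}, the lower bound for $\om^{a_1}\times\dots\times\om^{a_n}$ is
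split into four cases according to the number of infinite exponents, and the
last case has three subcases. The computation relies on Abraham's theorem, on
the theorem on transferable orders \cite[Theorem~4.16]{DSS}, on the formula of
\cite{dJP} for the maximal order type of a product, and on separate computations
for the cartesian powers of $\om$ and of $\om^\om$. Products of infinite
ordinals are then cut into slices, and a further lower bound argument adds the
finite factors.

Several of our ideas come from that paper. The slices of
Section~\ref{sec-general}, their grouping along diagonals and their enumeration
by width are Vialard's. Our Lemma~\ref{lem-trans} is a two-set variant of her
lemma on quasi-incomparable families \cite[Lemma~3.1]{V22}, and the idea of
raising one coordinate to escape earlier choices is already in \cite{DSS}. Each
half of our Lemma~\ref{lem-rec} has a counterpart in her case analysis: the
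lower bound in her Lemma~3.3, and the upper bound in her treatment of at most
one infinite exponent. She later found a recursion of the same shape for the
multiset ordering \cite{V23}. Writing two of the exponents as $1+c_1$ and
$1+c_2$ follows Abraham's formula.

Our contribution is to replace the case analysis, together with the three
theorems it relies on, by one recursion and its uniform solution. We also
replace the game by a direct induction, and define grounded slices so that
finite factors need no argument of their own.

\section{Lower bounds by translation}
\label{sec-lower}

For a coordinate $j$ and an ordinal $\xi$, the \emph{translation}
$\tau_{j,\xi}$ acts on tuples of ordinals by replacing $x_j$ with $\xi+x_j$. It
is an order embedding, and the new coordinate is at least $\max(\xi,x_j)$.

\begin{lemma}
\label{lem-trans}
Let $A,B$ be subsets of a finite product of ordinals, $j$ a coordinate, and
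$\lambda$ a limit ordinal. Suppose that
\begin{itemize}
\item[(i)] $y\not\le x$ for all $x\in A$ and $y\in B$;
\item[(ii)] $y_j<\lambda$ for all $y\in B$;
\item[(iii)] $\tau_{j,\xi}(A)\subseteq A$ for all $\xi<\lambda$.
\end{itemize}
Then $\w(A\cup B)\ge\w(A)+\w(B)$.
\end{lemma}

\begin{proof}
We use induction on $\w(B)$, for all $A$ simultaneously. The case $B=\emptyset$
is trivial. Let $y\in B$, and put $A'=\{x\in A: x_j>y_j\}$.

By (i), every element of $A'$ is incomparable with $y$. Since $y_j+1<\lambda$,
the set $A'$ contains $\tau_{j,y_j+1}(A)$, so $\w(A')=\w(A)$. Translations never
decrease a coordinate, so $A'$ still satisfies (iii). The induction hypothesis
thus applies to $A'$ and $B_{\perp y}$, and gives
\[
  \w\bigl((A\cup B)_{\perp y}\bigr)\ \ge\ \w(A'\cup B_{\perp y})
  \ \ge\ \w(A)+\w(B_{\perp y}).
\]
Add $1$ on the right, take the supremum over $y\in B$, and use \eqref{eq-res}.
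\end{proof}

\section{Product of powers of \texorpdfstring{$\om$}{omega}}
\label{sec-indec}

For a tuple $a$ of ordinals, some of which may be zero, let
\[
  \Omega(a)=\om^{a_1}\times\dots\times\om^{a_n},
  \qquad W(a)=\w(\Omega(a)).
\]
Permuting the entries of $a$ does not change $W(a)$.

\begin{lemma}
\label{lem-rec}
If at least two entries of $a$ are non-zero, then
\[
  W(a)=\sup_{b<a}\,\bigl(W(b)\cdot\om\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Lower bound.} Let $b<a$. Choose $i$ with $b_i<a_i$, and $j\ne i$ with
$a_j>0$. For $k<\om$ put
\[
  Y_k=\{x\in\Omega(a): x_i<\om^{b_i}\cdot k\}.
\]
Lemma~\ref{lem-trans} applies to $A=Y_k$ and $B=Y_{k+1}\setminus Y_k$, with the
coordinate $j$ and $\lambda=\om^{a_j}$. Indeed, (i) is witnessed by coordinate
$i$, (ii) is trivial, and (iii) follows from (O1). As $B$ contains a copy of
$\Omega(b)$, we get $\w(Y_{k+1})\ge\w(Y_k)+W(b)$. Hence $W(a)\ge W(b)\cdot k$
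for all $k$, and so $W(a)\ge W(b)\cdot\om$.

\emph{Upper bound.} By \eqref{eq-res}, we must show that every residual
$\Omega(a)_{\perp x}$ has width less than the supremum. This is clear for an
empty residual. Any other residual is covered by the sets
$\{y\in\Omega(a):y_i<x_i\}$ with $x_i>0$. The Cantor normal form of $x_i$ cuts
$[0,x_i)$ into finitely many intervals, each of type $\om^\beta$ for some
$\beta<a_i$. So the residual is covered by finitely many sets, each isomorphic
to some $\Omega(b)$ with $b<a$. Among these finitely many $b$, take one with
$W(b)$ largest. Lemma~\ref{lem-union}(a) and (O1) give
\[
  \w(\Omega(a)_{\perp x})\ \le\ W(b)\oplus\dots\oplus W(b)\ <\ W(b)\cdot\om.
  \qedhere
\]
\end{proof}

\begin{theorem}[Vialard]
\label{thm-indec}
Let $a_1\ge\dots\ge a_n$ be ordinals. If at most one of them is non-zero, then
$W(a)=1$. Otherwise $W(a)=\om^\eta$, where
\begin{align*}
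  \eta&=1+\bigl((a_1-1)\oplus(a_2-1)\oplus a_3\oplus\dots\oplus a_n\bigr)\\
      &=a_1\oplus\bigl((a_2\oplus\dots\oplus a_n)-1\bigr).
\end{align*}
\end{theorem}

\begin{proof}
In the first case $\Omega(a)$ is a chain. For the second, consider the order
embedding
\[
  c\ \longmapsto\ c^+=(1+c_1,\,1+c_2,\,c_3,\dots,c_n),
\]
whose image consists of the tuples whose first two entries are non-zero. We show
by induction on $c$ that
\[
  W(c^+)\ge\om^{1+|c|},\quad\text{with equality if $c^+$ is non-increasing.}
\]

Lemma~\ref{lem-rec} gives $W(c^+)\ge\om$, which is the inequality for
$c=(0,\dots,0)$. For every other $c$, the lemma and (O3) give
\[
  W(c^+)\ \ge\ \sup_{d<c}\,\bigl(W(d^+)\cdot\om\bigr)
  \ \ge\ \sup_{d<c}\,\om^{1+|d|+1}\ =\ \om^{1+|c|}.
\]

Now let $a=c^+$ be non-increasing. By Lemma~\ref{lem-rec}, it suffices to show
that $W(b)\cdot\om\le\om^{1+|c|}$ for every $b<a$. Sorting $b$ into
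non-increasing order preserves $b<a$, because at most $r-1$ entries of $b$
exceed $a_r$ for each $r$, and $|b|<|a|$. So we may assume that $b$ is
non-increasing. If $b_2=0$, then $W(b)\cdot\om=\om\le\om^{1+|c|}$. Otherwise
$b=d^+$ for some $d<c$, and by induction
$W(b)\cdot\om=\om^{1+|d|+1}\le\om^{1+|c|}$. This proves the first expression for
$\eta$.

To obtain the second, note that $(1+\gamma)\oplus\delta=1+(\gamma\oplus\delta)$
if $\gamma$ is infinite, or if $\gamma$ and $\delta$ are both finite. Since
$a=c^+$ is non-increasing, this applies to $\gamma=c_i$ and
$\delta=c_{i+1}\oplus\dots\oplus c_n$ for $i=2$ and for $i=1$. Using it in that
order,
\[
  a_1\oplus\bigl((a_2\oplus\dots\oplus a_n)-1\bigr)
  =(1+c_1)\oplus(c_2\oplus\dots\oplus c_n)=1+|c|. \qedhere
\]
\end{proof}

\begin{example}
For $n\ge2$, the product of $n$ copies of $\om$ has width $\om^{n-1}$, and the
product of $n$ copies of $\om^\om$ has width $\om^{\om\cdot n}$.
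\end{example}

\section{Product of finite and infinite ordinals}
\label{sec-general}

Let $X=\alpha_1\times\dots\times\alpha_n$ be a product of non-zero ordinals, and
suppose that $I=\{i:\alpha_i\text{ is infinite}\}$ is non-empty. Write
\[
  \alpha_i=\om^{a_{i,0}}+\dots+\om^{a_{i,l_i-1}},
  \qquad a_{i,0}\ge\dots\ge a_{i,l_i-1}.
\]
This cuts $\alpha_i$ into consecutive intervals $J_{i,0},\dots,J_{i,l_i-1}$,
where $J_{i,r}$ has type $\om^{a_{i,r}}$. For $i\notin I$ they are singletons.
The product $X$ is partitioned into the \emph{slices}
\[
  X_s=J_{1,s_1}\times\dots\times J_{n,s_n}
  \ \cong\ \Omega(a_{1,s_1},\dots,a_{n,s_n}),
  \qquad s\in l_1\times\dots\times l_n.
\]
Each $\w(X_s)$ is a power of $\om$, given by Theorem~\ref{thm-indec} after
sorting the exponents. If $s\le t$, then $X_t$ embeds in $X_s$, so
\begin{equation}
\label{eq-mono}
  s\le t\quad\Longrightarrow\quad\w(X_s)\ge\w(X_t).
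\end{equation}
Call $s$, and the slice $X_s$, \emph{grounded} if $s_j=0$ for some $j\in I$.
When all factors are infinite, this is the definition of \cite{V22}.

\begin{theorem}[Vialard]
\label{thm-main}
\[
  \w(X)=\bigoplus_{s\text{ grounded}}\w(X_s).
\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $u\in\{0,1\}^n$ be the indicator vector of $I$. Every index $t$ has the form
$s+mu$ with $s$ grounded: take $m=\min_{i\in I}t_i$. So $X$ is covered by the
diagonals
\[
  D_s=X_s\cup X_{s+u}\cup X_{s+2u}\cup\cdots\qquad(s\text{ grounded}),
\]
where each union stops when the index leaves $l_1\times\dots\times l_n$. Each
slice of $D_s$ lies entirely below the next one: in the coordinates of $I$ the
interval moves up, and in the others it remains the same singleton. By
Lemma~\ref{lem-union}(b) and \eqref{eq-mono}, $\w(D_s)=\w(X_s)$.
Lemma~\ref{lem-union}(a) now gives the bound.
\end{proof}

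\begin{proof}[Proof of the lower bound]
List the grounded indices as $s^1,\dots,s^L$ by non-increasing $\w(X_s)$,
breaking ties in increasing lexicographic order. By \eqref{eq-mono}, $s<t$
implies that $s$ is listed before $t$.

Fix $q\in\{1,\dots,L\}$, and choose $j\in I$ with $s^q_j=0$. We apply
Lemma~\ref{lem-trans} to
\[
  A=X_{s^1}\cup\dots\cup X_{s^{q-1}},\qquad B=X_{s^q},\qquad
  \lambda=\om^{a_{j,0}}.
\]
Here $\lambda$ is a limit ordinal because $\alpha_j$ is infinite. The three
hypotheses hold:
\begin{itemize}
\item[(i)] If $y\le x$ with $y\in X_{s^q}$ and $x\in X_{s^p}$, then
  $s^q\le s^p$, so $q\le p$.
\item[(ii)] The $j$-th factor of $B$ is $J_{j,0}=[0,\lambda)$.
\item[(iii)] For $\xi<\lambda$, by (O1), the map $\delta\mapsto\xi+\delta$ sends
  $[0,\lambda)$ into itself and fixes every $\delta\ge\lambda$. Thus
  $\tau_{j,\xi}$ sends every slice into itself.
\end{itemize}
Hence $\w(A\cup B)\ge\w(A)+\w(X_{s^q})$. Taking $q=1,\dots,L$ in turn gives
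\[
  \w(X)\ge\w(X_{s^1})+\dots+\w(X_{s^L}).
\]
The terms are non-increasing powers of $\om$, so by (O2) this is their natural
sum.
\end{proof}

\begin{corollary}
For all $k_1,\dots,k_m<\om$,
\[
  \w(X\times k_1\times\dots\times k_m)=\w(X)\otimes k_1\otimes\dots\otimes k_m.
\]
\end{corollary}

\begin{proof}
If some $k_r$ is $0$, both sides are $0$. Otherwise the grounded slices of the
larger product consist of $k_1\cdots k_m$ copies of each grounded slice of $X$.
\end{proof}

\begin{example}
The grounded slices of $(\om^2+1)\times(\om+1)\times2$ are two copies of
$\om^2\times\om$ and four chains. The width is $\om^2\cdot2+4$.
\end{example}

\begin{remark}
The products with $I=\emptyset$ are finite. For positive integers $k_i$, the
width of $k_1\times\dots\times k_n$ is the number of its elements with
coordinate sum $\lfloor\frac12\sum_i(k_i-1)\rfloor$. This is a classical theorem
\cite{BTK}, which \cite{V22} also quotes. It plays no part in the proofs above.
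\end{remark}

\subsection{Expressions with multiplicities}

The other two formulas of \cite[Theorem~5.3]{V22} follow by collecting equal
terms. Suppose that every $\alpha_i$ is infinite, and write
\[
  \alpha_i=\sum_{r<h_i}\om^{e_{i,r}}\cdot m_{i,r}
          =\om^{e_{i,0}}\cdot m_{i,0}+\sigma_i,
\]
with strictly decreasing exponents and positive integer coefficients. For
$K\subseteq\{1,\dots,n\}$ and $t\in h_1\times\dots\times h_n$, put
\[
  N_K=\prod_{i\in K}m_{i,0}-\prod_{i\in K}(m_{i,0}-1),
  \qquad K(t)=\{i:t_i=0\}.
\]
Exactly $N_{K(t)}\prod_{i\notin K(t)}m_{i,t_i}$ grounded slices have the
exponents $(e_{1,t_1},\dots,e_{n,t_n})$. Therefore
\begin{align*}
  \w(X)&=\bigoplus_{t:\,K(t)\ne\emptyset}W(e_{1,t_1},\dots,e_{n,t_n})
         \otimes\Bigl(N_{K(t)}\prod_{i\notin K(t)}m_{i,t_i}\Bigr)\\
       &=\bigoplus_{K\ne\emptyset}\w(X^K)\otimes N_K,
\end{align*}
where $X^K$ is the cartesian product of the $\om^{e_{i,0}}$ for $i\in K$ and the
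$\sigma_i$ for $i\notin K$. For the second line, group the indices $t$ by $K(t)$
and apply Theorem~\ref{thm-main} to $X^K$, all of whose slices are grounded. If
$X^K$ is empty, then no $t$ has $K(t)=K$, and both contributions are $0$.

\section{Conclusion}

Theorems~\ref{thm-indec} and~\ref{thm-main} recover the formulas of \cite{V22}
for ordinals of any cardinality, including Abraham's case of two factors. The
upper bounds come from Lemma~\ref{lem-union} and the lower bounds from
Lemma~\ref{lem-trans}, and both lemmas follow directly from \eqref{eq-res}.

The proof also explains the exponent $\eta$. The natural sum appears because the
exponent of $W$ obeys the recursion (O3). Two of the exponents are shifted by
one because the recursion starts at $\om\times\om$, the smallest product of
powers of $\om$ that is not a chain.

\begin{thebibliography}{BTK51}

\bibitem[Abr87]{A}
U.~Abraham.
A note on Dilworth's theorem in the infinite case.
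\emph{Order} 4 (1987), 107--125.

\bibitem[BTK51]{BTK}
N.~G. de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk.
On the set of divisors of a number.
\emph{Nieuw Arch. Wiskunde} (2) 23 (1951), 191--193.

\bibitem[DSS20]{DSS}
M.~D\v{z}amonja, S.~Schmitz and Ph.~Schnoebelen.
On ordinal invariants in well quasi orders and finite antichain orders.
In \emph{Well-Quasi Orders in Computation, Logic, Language and Reasoning},
Springer, 2020. arXiv:1711.00428.

\bibitem[JP77]{dJP}
D.~H.~J. de Jongh and R.~Parikh.
Well-partial orderings and hierarchies.
\emph{Indag. Math.} 39 (1977), 195--207.

\bibitem[KT90]{KT}
I.~K\v{r}\'i\v{z} and R.~Thomas.
Ordinal types in Ramsey theory and well-partial-ordering theory.
In \emph{Mathematics of Ramsey Theory}, Springer, 1990, 57--95.

\bibitem[Lip25]{L}
P.~Lipparini.
Monotone infinitary operations on ordinals (extended version).
arXiv:2505.00424, 2025.

\bibitem[Via22]{V22}
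I.~Vialard.
On the cartesian product of well-orderings.
arXiv:2202.07487, 2022. Later version: On the width of the cartesian product of
ordinals, HAL hal-04287427.

\bibitem[Via23]{V23}
I.~Vialard.
Ordinal measures of the set of finite multisets.
In \emph{MFCS 2023}, LIPIcs, 87:1--87:15. arXiv:2302.09881.

\end{thebibliography}

\end{document}
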